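\documentclass[10pt, a4paper, twoside]{amsart}
\usepackage{amsthm, amsmath, amssymb}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{\bf Definition}
\newtheorem{rem}[thm]{\it Remark}
\newtheorem*{notconv}{\bf Notation and Convention}

\def\P{\mathbb{P}}
\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\cO{\mathcal{O}}
\def\cJ{\mathcal{J}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fm{\mathfrak{m}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\length}{length}

\subjclass[2020]{Primary: 14E08, Secondary: 14B05, 14E05, 14J45}
\keywords{Birational rigidity}
\title[Superrigidity of complete intersections]
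{A short proof of birational superrigidity for complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Suzuki's theorem on the birational superrigidity of
Fano complete intersections of index one, including the singular case.
The multiplicity bound comes from B\'ezout's theorem on a single cone, and the
singular points are handled by an identity between differential forms.
The proof works under a weaker numerical condition, which is linear in all the
data and does not involve the product of the degrees.
\end{abstract}

\maketitle

\section*{Introduction}

The ground field is $\C$. By a $\Q$-Fano variety we mean a projective,
$\Q$-factorial, terminal variety of Picard number $1$ whose anti-canonical divisor
is ample. Such a variety $X$ is {\it birationally superrigid} if the only
birational maps from $X$ to total spaces of Mori fiber spaces are isomorphisms.
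In that case $X$ is not rational, and $\Bir(X)=\Aut(X)$. We study this property
for complete intersections $X=X_{d_1,\dots,d_s}\subset\P^N$ of index $1$, so that
$N=\sum_{i=1}^s d_i$.

For $s=1$, the subject begins with the work of Iskovskikh and Manin on quartic
threefolds \cite{IM}. After contributions by many authors, de Fernex settled the
case of smooth hypersurfaces with $N\geq4$ \cite{dF1}, and treated singular ones
under a condition on Jacobian ideals \cite{dF2}. For $s\geq2$, Pukhlikov dealt
with general members of many families \cite{Puk1}, and Suzuki \cite{Suz1} obtained
a theorem with no generality assumption. It uses the following variant of
de Fernex's condition.

\begin{df}\label{type}
Let $\delta\geq-1$, $\nu\geq1$ and $k\geq0$ be integers. A variety $X\subset\P^N$
has {\it only singularities of type $(\delta,\nu,k)$} if $\dim\Sing(X)\leq\delta$,
where $\dim\emptyset=-1$, and if for each $P\in\Sing(X)$ the section $Y$ of $X$ by
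$\min\{\delta+k,\dim X\}$ general hyperplanes through $P$ satisfies
\[
\fm_{Y,P}^{\nu-1}\subset\overline{\Jac_Y}\quad\text{in }\cO_{Y,P}.
\]
Here $\Jac_Y$ is the Jacobian ideal and the bar denotes integral closure.
At a smooth point of $X$ the inclusion holds automatically.
\end{df}

The purpose of this paper is to give a simpler proof of the main theorem of
\cite{Suz1}.

\begin{thm}[Suzuki]\label{mainthm}
Let $d_1,\dots,d_s\geq2$, $\delta\geq-1$ and $\nu\geq1$ be integers, put
$N=\sum_{i=1}^s d_i$, and suppose that
\begin{equation}\label{suz}
5s+2\delta+\nu+2\leq\frac{2(N+1)}{\sqrt{d_1\cdots d_s}}.
\end{equation}
If a complete intersection $X=X_{d_1,\dots,d_s}\subset\P^N$ has only singularities
of type $(\delta,\nu,2s)$, then it is a birationally superrigid $\Q$-Fano variety.
Hence it is not rational, and $\Bir(X)=\Aut(X)$.
\end{thm}

The same proof gives more. In Lemma \ref{num} we check that \eqref{suz} implies
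\eqref{lin} below, and that \eqref{lin} implies \eqref{exp}.

\begin{thm}\label{strong}
Theorem \ref{mainthm} remains true if \eqref{suz} is replaced by
\begin{equation}\label{lin}
N\geq 14s+6\delta+2\nu-3,
\end{equation}
or, more generally, by
\begin{equation}\label{exp}
e:=N-3s-\delta-\nu+1>0\quad\text{and}\quad 2^{e}>\binom{N+1}{\delta+2s+1}.
\end{equation}
\end{thm}

For an example, consider a hypersurface singularity of multiplicity $\nu$ which is
{\it semi-homogeneous}, meaning that its projectivized tangent cone is smooth.
Its Jacobian ideal has integral closure $\fm^{\nu-1}$, and its general linear
sections are singularities of the same kind. So the case $\delta=0$ gives the
following.

\begin{cor}
A complete intersection $X_{d_1,\dots,d_s}\subset\P^N$ with all $d_i\geq 2$ and
$N=\sum d_i\geq 14s+2\nu-3$, where $\nu\geq 2$, is birationally superrigid if its
singular points are semi-homogeneous hypersurface singularities of multiplicity
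at most $\nu$.
\end{cor}

The proof in \cite{Suz1} consists of a multiplicity bound for cycles, followed by
an adaptation of the arguments of \cite{dF1, dF2}. Zhuang \cite{Zhu} found a much
shorter replacement for the second part when $X$ is smooth, and proved
superrigidity for $\dim X\geq10s$; see also Koll\'ar's survey \cite{Kol2}. He
doubles the boundary, passes to a linear section, and bounds the colength of a
multiplier ideal by Nadel vanishing. Liu and Zhuang \cite[Theorem 1.6]{LZ} turned
this into a criterion for singular $X$, which they verified under hypotheses on
tangent cones. These are the closest earlier proofs, and we keep their use of
vanishing. They depend on two further estimates, and it is these that we simplify.
\begin{itemize}
\item {\it The multiplicity bound.} Both \cite{Zhu} and \cite{LZ} quote
\cite[Proposition 2.1]{Suz1}, whose proof takes up most of that paper. It iterates
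Pukhlikov's residual intersection construction \cite{Puk2} and controls joins,
polar loci and the singular locus at each stage; the later treatment \cite{Suz2}
follows the same plan. We write down one system of equations on one cone and count
its isolated solutions (Proposition \ref{bezout}).
\item {\it The lower bound for the colength.} In \cite{Zhu} this comes from
degeneration to monomial ideals, semicontinuity of log canonical thresholds and
Howald's formula. In \cite{LZ} it comes from rigidity or K-stability properties of
tangent cones. We obtain it from the fact that a wedge product of forms $du/u$ has
at most simple poles (Proposition \ref{colength}). The argument is the same at
smooth and at singular points, and the condition of Definition \ref{type} enters
in a single inequality.
\end{itemize}
No result of \cite{Suz1}, \cite{dF1, dF2}, \cite{Zhu} or \cite{LZ} is assumed,
and nothing depends on jet schemes.

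Section 1 lists the standard theorems that we quote. The two estimates are proved
in Sections 2 and 3, and the theorems are deduced in Section 4.

\begin{notconv}
Varieties are integral. In a pair $(X,\fa^c)$, the variety $X$ is normal, $K_X$ is
Cartier, $\fa$ is a non-zero ideal sheaf and $c\geq0$ is rational. The ideal
generated by $\fa$ on a subvariety is again written $\fa$.
\begin{itemize}
\item For a prime divisor $E$ on a resolution $X'\to X$, we write $\val_E$ for its
valuation, and we put $A_X(E)=1+\val_E(K_{X'/X})$ and
$a_E(X,\fa^c)=A_X(E)-c\val_E(\fa)$.
\item The pair is {\it klt} if $a_E(X,\fa^c)>0$ for all $E$. It is {\it terminal}
(resp.\ {\it canonical}) if $a_E(X,\fa^c)>1$ (resp.\ $\geq1$) for all exceptional
$E$.
\item For $S\subset\P^N$, we write $\widehat S\subset\C^{N+1}$ for the affine cone
and $S^{sm}$ for the smooth locus. The hyperplane class is denoted by $H$.
\end{itemize}
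\end{notconv}

\section{Preliminaries}

\subsection{B\'ezout's theorem}

We use it in the following form; see
\cite[Propositions 7.1 and 8.4, Theorem 12.3]{Ful}.

\begin{thm}\label{Bez}
Let $C$ be an $n$-dimensional closed subvariety of a projective space, and let
$B\subset C$ be the zero scheme of $n$ forms of positive degrees $b_1,\dots,b_n$.
The lengths of $B$ at those of its isolated points which lie in $C^{sm}$ add up to
at most $b_1\cdots b_n\deg C$. Equality holds if $B$ is finite and contained in
$C^{sm}$.
\end{thm}

\subsection{Singularities of pairs}

Some of the references below deal with divisors rather than ideals. As usual, one
passes between the two by replacing $\fa^c$ with $\frac cl(D_1+\dots+D_l)$, where
$l>c$ and the $D_i$ are defined by general linear combinations of generators of
$\fa$.

\begin{thm}[Noether--Fano inequality, {\cite[Theorem 1.26]{CS}}]\label{NF}
A $\Q$-Fano variety $X$ is birationally superrigid if $(X,\fa^{1/\mu})$ is
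canonical whenever $\mu>0$ and $\fa$ is the base ideal of a movable linear system
whose members are $\Q$-linearly equivalent to $-\mu K_X$.
\end{thm}

\begin{thm}[Inversion of adjunction, {\cite[Theorem 5.50]{KM}}]\label{IA}
Let $(X,\fa^c)$ be a pair and $D\subset X$ a normal Cartier divisor on which $\fa$
is non-zero. Suppose that $(D,\fa^c)$ is klt near a point $P\in D$. Then
$(X,\fa^c)$ is klt near $P$, and $a_E(X,\fa^c)>\val_E(D)$ for every exceptional $E$
whose center contains $P$.
\end{thm}

The stalk at $P$ of the multiplier ideal $\cJ(X,\fa^c)$ consists of the
$u\in\cO_{X,P}$ such that $\val_E(u)>-a_E(X,\fa^c)$ for all $E$ whose center
contains $P$. The zero set of this ideal is the non-klt locus of the pair.

\begin{thm}[Nadel vanishing, {\cite[Theorem 9.4.17]{Laz}}]\label{Nadel}
Let $(X,\fa^c)$ be a projective pair, and let $L$, $M$ be Cartier divisors such
that $\fa\otimes\cO_X(M)$ is globally generated and $L-K_X-cM$ is ample. Then
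$H^1(X,\cJ(X,\fa^c)\otimes\cO_X(L))=0$.
\end{thm}

Finally, we put two classical local estimates in a convenient form.

\begin{lem}\label{test}
Let $\phi\colon T\to X$ be a morphism of smooth varieties with
$\dim T=k\in\{1,2\}$, let $p\in T$, and put $x=\phi(p)$. Let $\mu$ be a positive
integer, and suppose that $\fa=(g_1,\dots,g_k)$ vanishes at $x$ and that
$\length(\cO_{T,p}/\fa\cO_{T,p})\leq\mu^k$. Then, for $0\leq c<1/\mu$, the pair
$(X,\fa^{kc})$ is terminal near $x$ if $k=1$, and klt near $x$ if $k=2$.
\end{lem}

\begin{proof}
If $k=1$, then $g_1$ has multiplicity at most $\mu$ at $x$, and hence near $x$.
An effective $\Q$-divisor with multiplicities at most $1$ on a smooth variety gives
a canonical pair \cite[3.14.1]{Kol1}, so $(X,\fa^{1/\mu})$ is canonical near $x$.
The assertion follows, because $X$ is terminal and $c<1/\mu$.

Let $k=2$. By Corti's inequality (\cite{Co}, \cite[Theorem 0.1]{dFEM}), an ideal
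$(u_1,u_2)$ of finite colength $\ell>0$ on a smooth surface germ has log canonical
threshold at least $2/\sqrt\ell$. So $(T,(\fa\cO_T)^{2c})$ is klt near $p$. The
graph of $\phi$ is locally cut out in $T\times X$ by a chain of smooth divisors.
By Theorem \ref{IA}, the pair $(T\times X,(\fa\cO_{T\times X})^{2c})$ is klt near
$(p,x)$, and so $(X,\fa^{2c})$ is klt near $x$.
\end{proof}

\section{A multiplicity bound from a single cone}

The next proposition produces the maps needed in Lemma \ref{test}.

\begin{prop}\label{bezout}
Let $X\subset\P^N$ be a complete intersection defined by forms $f_1,\dots,f_s$ of
degrees $d_i\geq2$. Let $Z\subset X$ be a subscheme of codimension $k\geq1$ defined
by forms $g_1,\dots,g_k$ of degree $\mu$, and let $S\subset Z$ be a closed
subvariety of dimension $ks$ contained in $X^{sm}$. Then there are a smooth
$k$-dimensional variety $T$, a morphism $\phi\colon T\to X^{sm}$ and a point
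$p\in T$ such that
\[
\phi(p)\in S\quad\text{and}\quad\length\cO_{\phi^{-1}(Z),p}\leq\mu^k.
\]
\end{prop}

\begin{rem}
This takes the place of the bounds in \cite[Proposition 5]{Puk2},
\cite[Lemma 13]{Ch} and \cite[Proposition 2.1]{Suz1}. Those are stated for cycles,
a generality that we do not need. The idea of testing $Z$ against a variety which
meets $S$ in as many points as its degree is taken from \cite{Puk2}. Here that
variety is given by explicit equations, and it has to be understood only near
those points.
\end{rem}

\begin{proof}[Proof of Proposition \ref{bezout}]
Put $V=\C^{N+1}$. For $x\in V$, $t\in\C^k$ and $q=(q_1,\dots,q_k)\in V^k$, write
$tq=\sum_jt_jq_j$. Expand
\begin{equation}\label{expand}
f_i(x+tq)=f_i(x)+\sum_{j=1}^kt_j\,h_{ij}(x,t,q),
\end{equation}
where the polynomials $h_{ij}$ are homogeneous of degree $d_i-1$ in $(x,t)$.
Differentiating at $t=0$ gives
\begin{equation}\label{polar}
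h_{ij}(x,0,q)=(df_i)_x(q_j).
\end{equation}
The cone $C=\{[x:t]\in\P^{N+k}\mid x\in\widehat S\}$ has dimension $ks+k$ and
degree $\deg S$. We identify $S$ with the subscheme $\{t=0\}$ of $C$; then $C$ is
smooth along $S^{sm}$. Define closed subschemes of $C\times V^k$ by
\begin{gather*}
R=\{h_{ij}=0\text{ for all }i,j\},\\
B=R\cap\{g_l(x+tq)=0\text{ for all }l\},\qquad I=R\cap\{t=0\}.
\end{gather*}
Since $S\subset Z$, we have $I\subset B$. Since $S\subset X^{sm}$, the
differentials $(df_i)_x$ are linearly independent for $[x]\in S$. So
\eqref{polar} shows that $I$ is a vector bundle over $S$ with fibers
$(T_x\widehat X)^k$. In particular, $I$ is a variety of dimension
$ks+k(N+1-s)=\dim V^k$.

\medskip
{\it Step 1: $I$ is an irreducible component of $B$.}
Fix $[x]\in S^{sm}$. The tangent cone of $\widehat Z$ at $x$ has codimension $k$
in $T_x\widehat X$. Choose linearly independent vectors
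$q^0_1,\dots,q^0_k\in T_x\widehat X$ whose span meets this cone only in $0$, and
put $z=([x:0],q^0)\in I$.

By \eqref{polar}, the Jacobian matrix of the $ks$ functions $h_{ij}$ with respect
to $q$ has rank $ks$ at $z$. Hence $R$ is smooth of dimension $\dim I+k$ at $z$.
Moreover, by the implicit function theorem, $R$ contains a $k$-dimensional analytic
germ
\[
\Gamma=\{([x:t],q(t))\mid t\in(\C^k,0)\},\qquad q(0)=q^0,
\]
along which $x$ is constant. By \eqref{expand}, the map $t\mapsto x+t\,q(t)$ takes
values in $\widehat X$. It is an immersion, tangent at $t=0$ to the span of the
$q^0_j$, so for small $t\neq0$ its value is not in $\widehat Z$. Thus
$\Gamma\cap B=\{z\}$. As $R$ is smooth at $z$, this forces
$\dim_zB\leq\dim_zR-k=\dim I$, which proves the claim.

\medskip
{\it Step 2: The count.}
Let $I^\circ$ be the set of points of $I$ which lie over $S^{sm}$ and on no other
irreducible component of $B$. It is smooth, and by Step 1 it is open and dense in
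$I$. Take a general $q\in V^k$, and denote the scheme-theoretic fibers over $q$ by
$I_q\subset B_q\subset R_q\subset C$.

We have $I_q\subset I^\circ$, because $\dim(I\setminus I^\circ)<\dim V^k$. By
generic smoothness, $I_q$ is finite and reduced. It is cut out on $S$ by the $ks$
forms \eqref{polar}, so by Theorem \ref{Bez} it consists of exactly
\[
\Delta=\deg S\cdot\prod_{i=1}^s(d_i-1)^k>0
\]
points. By the definition of $I^\circ$, each of them is a smooth point of $C$ and
an isolated point of $B_q$. Now $B_q$ is cut out on $C$ by the $ks+k$ forms
$h_{ij}$ and $g_l(x+tq)$, so Theorem \ref{Bez} gives
\[
\sum_{p\in I_q}\length\cO_{B_q,p}\leq\Delta\,\mu^k.
\]
Therefore $\length\cO_{B_q,p}\leq\mu^k$ for some $p\in I_q$.

Since $I_q$ is reduced, the $h_{ij}$ and the $t_j$ give a regular system of
parameters of $C$ at $p$. So $R_q$ is smooth of dimension $k$ at $p$. On a small
Zariski neighborhood $T$ of $p$ in $R_q$, the formula $\phi([x:t])=[x+tq]$ defines
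a morphism to $X^{sm}$, by \eqref{expand}. It satisfies $\phi(p)\in S$, and
$\phi^{-1}(Z)=B_q\cap T$ as schemes.
\end{proof}

\section{A colength bound from logarithmic forms}

The second estimate is local.

\begin{prop}\label{colength}
Let $Y\subset\A^{m+s}$ be a normal $m$-dimensional variety whose ideal is generated
by $s$ polynomials. Let $P\in Y$ be a point with
$\fm_{Y,P}^{\nu-1}\subset\overline{\Jac_Y}$, where $1\leq\nu\leq m$, and let $F$ be
a prime divisor over $Y$ with center $P$. Then the ideal
\[
\mathfrak q=\{u\in\cO_{Y,P}\mid\val_F(u)>A_Y(F)\}
\]
has colength at least $2^{m-\nu+1}$.
\end{prop}

Call a polynomial {\it multi-affine} if it has degree at most $1$ in each variable.

\begin{rem}
For smooth $Y$, a bound of this size is obtained in \cite[Section 3]{Zhu} by
counting the vertices of a cube after a monomial degeneration. That multi-affine
polynomials define log canonical pairs on affine space is
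\cite[Lemma 3.3]{BMW}, where it is proved by inversion of adjunction. The number
$A_Y(F)+\val_F(\Jac_Y)$ which appears below is the Mather log discrepancy, whose
use in this problem is due to de Fernex \cite{dF2}. We need none of its theory.
\end{rem}

\begin{proof}[Proof of Proposition \ref{colength}]
For every non-zero multi-affine polynomial $f(x_1,\dots,x_m)$ there is an identity
\begin{equation}\label{dlog}
\frac{dx_1\wedge\dots\wedge dx_m}{f}=\lambda\,\eta_1\wedge\dots\wedge\eta_m,
\end{equation}
where $\lambda\in\C^*$ and each $\eta_i$ is either $dx_i$ or $du_i/u_i$ for a
non-zero polynomial $u_i$. To see this, write $f=a+bx_m$ with $a$, $b$ multi-affine
in $x_1,\dots,x_{m-1}$. The left-hand side equals
\[
\frac{dx_1\wedge\dots\wedge dx_{m-1}}{a}\wedge dx_m\quad\text{if }b=0,\qquad
\frac{dx_1\wedge\dots\wedge dx_{m-1}}{b}\wedge\frac{df}{f}\quad\text{if }b\neq0,
\]
and \eqref{dlog} follows by induction on $m$.

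Take affine coordinates $x_1,\dots,x_{m+s}$ with origin $P$, and put $v=\val_F$.
The ideal $\Jac_Y$ is generated by the $s\times s$ minors of the Jacobian matrix of
the equations of $Y$. Let $J$ be a minor for which $v(J)$ is smallest, and number
the coordinates so that $J$ is taken with respect to $x_{m+1},\dots,x_{m+s}$.
A valuation takes the same value on an ideal and on its integral closure, so
\begin{equation}\label{jac}
v(J)\leq(\nu-1)\,v(\fm_{Y,P}).
\end{equation}
As $J\neq0$ on $Y$, the functions $x_1,\dots,x_m$ are algebraically independent on
$Y$. By adjunction, the form $J^{-1}dx_1\wedge\dots\wedge dx_m$ generates
$\omega_Y$, so its order along $F$ is $A_Y(F)-1$.

Let $y$ be a local equation of $F$ at its generic point. There each $\eta_i$ is the
sum of a regular form and an integer multiple of $dy/y$. Hence the form
\eqref{dlog} has at most a simple pole along $F$. Its order is
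$A_Y(F)-1+v(J)-v(f)$, so
\begin{equation}\label{ineq}
v(f)\leq A_Y(F)+v(J).
\end{equation}

Put $e=m-\nu+1$, and let $u$ be a non-zero multi-affine polynomial in
$x_1,\dots,x_e$. Then $f=u\,x_{e+1}\cdots x_m$ is multi-affine, and
$v(f)\geq v(u)+(\nu-1)\,v(\fm_{Y,P})$. By \eqref{jac} and \eqref{ineq}, we get
$v(u)\leq A_Y(F)$. So the $2^e$-dimensional space of multi-affine polynomials in
$x_1,\dots,x_e$ injects into $\cO_{Y,P}/\mathfrak q$.
\end{proof}

\section{Proof of Theorems \ref{mainthm} and \ref{strong}}

Throughout this section we put $r=\delta+2s\geq1$. We first compare the numerical
conditions.

\begin{lem}\label{num}
Condition \eqref{suz} implies \eqref{lin}, and \eqref{lin} implies \eqref{exp}.
\end{lem}

\begin{proof}
Put $b=5s+2\delta+\nu+2$. Since all $d_i\geq2$, we have
$d_1\cdots d_s\geq N\geq2$. So \eqref{suz} gives
\[
12b-36\leq b^2\leq 4(N+1)^2/N\leq4N+10.
\]
As $N$ is an integer, $N\geq3b-11=15s+6\delta+3\nu-5$. This implies \eqref{lin},
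because $s+\nu\geq2$.

Next put $j=r+1\geq2$ and $l=r+s+\nu-3\geq0$. Then \eqref{lin} reads
$N+1\geq4j+2l$, and so $e=N+1-l-3>0$. Let $\beta_j(n)=2^{-n}\binom nj$. We have
$\beta_2(8)=\frac{7}{64}<\frac18$, and
\[
\frac{\beta_{j+1}(4j+4)}{\beta_j(4j)}=\frac14\prod_{i=1}^3\frac{4j+i}{3j+i}<1,
\qquad
\frac{\beta_j(n+1)}{\beta_j(n)}=\frac{n+1}{2(n+1-j)}\leq\frac23
\quad(n\geq4j).
\]
Hence $\beta_j(N+1)<\frac18(\frac23)^{2l}\leq2^{-l-3}$, that is,
$\binom{N+1}{r+1}<2^e$.
\end{proof}

What remains is Zhuang's vanishing argument \cite{Zhu, LZ}, which we give in full.

\begin{proof}[Proof of Theorems \ref{mainthm} and \ref{strong}]
By Lemma \ref{num}, we may assume \eqref{exp}. Put $m=\dim X-r=e+\nu-1$. Since
$e>0$, we have $r+1\leq N$, so $2^e>N+1$ and $m\geq e\geq2$. Thus $\dim X\geq3$,
and $\Sing(X)$ has codimension at least $m+2s\geq4$. It follows that $X$ is a
normal, locally factorial variety whose Picard group is generated by $H$
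\cite[XI, Corollaire 3.14 and XII, Corollaire 3.7]{Gro}. By adjunction,
$-K_X\sim H$.

Let $g_1,g_2$ be forms of degree $\mu\geq1$ which define a subscheme of codimension
$2$ in $X$, and let $\fb\subset\cO_X$ be its ideal. It is enough to prove that
\begin{equation}\label{claim}
(X,\fb^c)\text{ is terminal for every rational }c\text{ with }0\leq c<1/\mu.
\end{equation}
Indeed, the case $c=0$ shows that $X$ is $\Q$-Fano. Letting $c$ tend to $1/\mu$
shows that $(X,\fb^{1/\mu})$ is canonical. The base ideal of a movable subsystem of
$|\mu H|$ contains such an ideal $\fb$, given by two general members, so
Theorem \ref{NF} applies.

\medskip
{\it Step 1: The bad centers are small.}
Let $W$ be the center of a prime divisor $E$ over $X$. Suppose either that $k=1$,
$E$ is exceptional and $a_E(X,\fb^c)\leq1$, or that $k=2$ and
$a_E(X,\fb^{2c})\leq0$. We claim that
\[
\dim W\leq\delta+ks.
\]
If not, then $W\not\subset\Sing(X)$, and $\fb$ vanishes on $W$ because smooth
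varieties are terminal. A general linear section of $W$ of dimension $ks$ is cut
out by at least $\delta+1$ hyperplanes, so it misses $\Sing(X)$. Let $S$ be one of
its irreducible components. Apply Proposition \ref{bezout} and then
Lemma \ref{test} to the ideal $(g_1,\dots,g_k)\subset\fb$. We obtain a point of
$S\subset W$ near which $(X,\fb^c)$ is terminal if $k=1$, and $(X,\fb^{2c})$ is klt
if $k=2$. This contradicts the choice of $E$.

In particular, the non-klt locus $\Sigma$ of $(X,\fb^{2c})$ has dimension at most
$r$.

\medskip
{\it Step 2: Cutting down.}
Suppose that \eqref{claim} fails. Let $E$ be an exceptional divisor with
$a_E(X,\fb^c)\leq1$, and let $W$ be its center. By Step 1,
$w=\dim W\leq\delta+s<r$. Choose a general point $P\in W$ and general hyperplanes
$H_1,\dots,H_r$ through $P$. Put
\[
X_i=X\cap H_1\cap\dots\cap H_i,\qquad Y=X_r\subset\P^{N-r}.
\]
By Bertini's theorem, $\dim\Sing(X_i)\leq\max\{\delta-i,0\}\leq\dim X_i-2$, so each
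$X_i$ is a normal complete intersection variety. The ideal $\fb$ is non-zero on
each $X_i$. We have $\dim Y=m$ and $K_Y\sim(r-1)H$, and we claim that
\begin{enumerate}
\item[(a)] $\fm_{Y,P}^{\nu-1}\subset\overline{\Jac_Y}$;
\item[(b)] $(Y,\fb^{2c})$ is klt outside a finite set;
\item[(c)] $(Y,\fb^c)$ is not klt at $P$.
\end{enumerate}
Property (a) is the hypothesis on $X$. The system of hyperplanes through $P$ has no
other base point. So $\Sigma\cap Y$ is finite, and Bertini's theorem on a log
resolution shows that $(Y,\fb^{2c})$ is klt outside $(\Sigma\cap Y)\cup\{P\}$.
This is (b).

For (c), consider the tuples $(P,H_1,\dots,H_w)$ with
$P\in W\cap H_1\cap\dots\cap H_w$. They form an irreducible variety, which maps
onto the space of all $w$-tuples of hyperplanes. So our $H_1,\dots,H_w$ are general
as hyperplanes of $\P^N$. Let $\pi\colon X'\to X$ be a log resolution of $(X,\fb)$
on which $E$ appears, fixed before the choice of $P$. By Bertini's theorem,
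$\pi^{-1}(X_w)$ is a resolution of $X_w$, and $E$ cuts out a smooth divisor on it.
This divisor maps onto the finite set $W\cap X_w$, so one of its components $E'$
has center $P$. By adjunction,
\[
a_{E'}(X_w,\fb^c)=a_E(X,\fb^c)\leq1\leq\val_{E'}(X_{w+1}).
\]
By the second assertion of Theorem \ref{IA}, the pair $(X_{w+1},\fb^c)$ is not klt
at $P$. By the first assertion, neither is $(X_i,\fb^c)$ for $w+1\leq i\leq r$.
This proves (c).

\medskip
{\it Step 3: Two bounds for one colength.}
Put $\cJ=\cJ(Y,\fb^{2c})$. By (b), the sheaf $\cO_Y/\cJ$ has finite support. By
(c), there is a prime divisor $F$ over $Y$ with $c\val_F(\fb)\geq A_Y(F)$ whose
center contains $P$. By (b), this center is $P$ itself. Every $u\in\cJ_P$ satisfies
\[
\val_F(u)>2c\val_F(\fb)-A_Y(F)\geq A_Y(F).
\]
So (a) and Proposition \ref{colength}, applied in an affine chart around $P$, give
\[
h^0(Y,\cO_Y/\cJ)\geq2^{m-\nu+1}=2^e.
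\]
On the other hand, $(r+1)H-K_Y-2c\mu H\sim_\Q2(1-c\mu)H$ is ample, so
$H^1(Y,\cJ(r+1))=0$ by Theorem \ref{Nadel}. Since $Y$ is a complete intersection in
$\P^{N-r}$, this gives
\[
h^0(Y,\cO_Y/\cJ)\leq h^0(Y,\cO_Y(r+1))\leq h^0(\P^{N-r},\cO(r+1))
=\binom{N+1}{r+1}.
\]
These two bounds contradict \eqref{exp}. Hence \eqref{claim} holds.
\end{proof}

\end{document}
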